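\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\vep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\im}{\operatorname{Im}}

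\begin{document}
\title[Untrapped directions in arrays of Eaton lenses]
{The Hausdorff dimension of untrapped directions in a periodic array of Eaton lenses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a lattice array of Eaton lenses, the light rays of almost every direction stay in bands of bounded width. We show that the remaining directions form a set whose Hausdorff dimension $d_*$ is the same for every lattice and every admissible radius, and that $7/8<d_*<0.967$. For a fixed radius, the lattices whose vertical rays are not trapped form a set of dimension $2+d_*$. The number $d_*$ is a critical exponent of the Kontsevich--Zorich cocycle over double covers of tori.
\end{abstract}
\maketitle

\section{Introduction}
An Eaton lens of radius $R$ is a disc whose refractive index at distance $r$ from the centre is $\sqrt{2R/r-1}$. A light ray that enters it comes out in the opposite direction, on the line symmetric to the original one about the centre. Place such a lens at each point of a unimodular lattice $\Lambda\subset\R^2$, and call the resulting array $L(\Lambda,R)$. The pair $(\Lambda,R)$ is \emph{admissible} if the lenses are disjoint. A direction $\theta$ is \emph{trapped} if there are $C>0$ and $\zeta\ne0$ such that each ray of direction $\pm\theta$ lies in a band of width $C$ parallel to $\zeta$.

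Fr\k{a}czek and Schmoll \cite{FS} discovered that, for fixed $R$, the vertical direction is trapped for almost every admissible $\Lambda$ in $\mathscr L=SL(2,\R)/SL(2,\Z)$. Fr\k{a}czek, Shi and Ulcigrai \cite{FSU} then proved that in every admissible array almost every direction is trapped. Exceptions exist: for $R<1/2$, Artigiani \cite{Ar} constructed a set of lattices of Hausdorff dimension greater than $3/2$ whose vertical flow is ergodic. As far as we know, it was open whether the exceptional sets have full dimension, and also whether every array has an irrational direction that is not trapped. We determine the dimension in both settings.

\begin{theorem}\label{thm:main}
There is a constant $d_*$, with $7/8<d_*<0.967$, such that for every admissible pair $(\Lambda,R)$ and every open arc $J\subset S^1$ the set of directions in $J$ that are not trapped has Hausdorff dimension $d_*$.
\end{theorem}

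\begin{theorem}\label{thm:lattices}
For every $0<R<1/\sqrt{2\sqrt3}$, the set of admissible $\Lambda\in\mathscr L$ for which the vertical direction is not trapped has Hausdorff dimension $2+d_*$.
\end{theorem}

As in \cite{FS}, we replace each lens by its diameter perpendicular to the rays. A ray that hits this slit is rotated by $\pi$ about the midpoint. This moves rays by at most $2R$, so the trapped directions do not change.

\medskip
\noindent\emph{Outline of strategy.}
Renormalizing the slit plane along the continued fraction expansion of the direction produces matrices $g_n\in PGL(2,\Z)$. The direction is trapped if $\sum|g_n\zeta|<\infty$ for some $\zeta\neq0$, and only if $|g_n\zeta|$ is bounded for some $\zeta\ne0$. The first statement is a form of Zorich's bounded deviation phenomenon \cite{Zo}, on which \cite{FS} also rests. Trapping can therefore fail even when $g_n\to\infty$. It suffices that $g_n$ repeatedly makes a loop whose depth exceeds its distance from the identity. Balancing the cost of such a loop against the number of ways to reach its base point defines $d_*$.

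This balance concerns averages over all slits, whereas one array gives a single curve in the parameter plane. To pass to the curve we use two estimates. One is a Sobolev estimate for a transfer operator on the space of lines, in the spirit of velocity averaging \cite{GLPS} and of the transversality method of \cite{AGT}. The other counts rational points near a curve \cite{BVV}. Together they work for exponents above $7/8$. That $d_*$ exceeds $7/8$ is proved with the period map and Bainbridge's value $1/2$ of the Lyapunov exponent \cite{Ba}. A dimension gap for exceptional directions on a fixed translation surface was obtained by other means in \cite{AAE}. It does not apply here, because the slits turn with the rays.

\begin{remark}
The constant $d_*$ is defined in \eqref{eq:dstar}; we know no closed formula for it. We do not claim that the untrapped directions constructed below are ergodic.
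\end{remark}

\begin{notation}
We write $\lesssim$ and $\asymp$ for inequalities up to constant factors. The letter $Q$ denotes a power of $2$, and $\dim$ is Hausdorff dimension. Given an exponent $d$, we put $\kappa=2-2d$.
\end{notation}

\section{From lens arrays to a coded cocycle}\label{sec:code}

\subsection{Slit planes}
Let $\cS=(-\frac12,\frac12)^2$ and $G=PGL(2,\Z)$. For $y\in\cS\setminus\{0\}$, cut $\R^2$ along the slits $\lambda+[-y,y]$, $\lambda\in\Z^2$, and fold each side of each slit about its midpoint. We obtain a half-translation surface $F(y)$ whose straight lines are light rays. By \cite[Lemma 2.1]{FS}, the flat model of an admissible array is some $F(y)$ in a suitable basis of $\Lambda$. The quotient $T(y)=F(y)/\Z^2$ is a torus with first homology $\Z^2$. The squares $\lambda+\cS$ are called \emph{tiles}, and $N(x)\in\Z^2$ is the centre of the tile containing $x$.

For $\gamma\in GL(2,\Z)$, let $\gamma\cdot y\in\cS$ represent $\gamma y$ modulo $\Z^2$. There is an affine homeomorphism $F(y)\to F(\gamma\cdot y)$ with derivative $\pm\gamma$, unique up to deck translations and sign. Its action on $\Z^2$ is an element $\gamma_*(y)\in G$. This is the Kontsevich--Zorich cocycle on the space called $V$ in \cite[Sections 5 and 6]{FS}. It satisfies $(\gamma'\gamma)_*(y)=\gamma'_*(\gamma\cdot y)\gamma_*(y)$, and $\gamma_*(y)=\gamma$ for signed permutation matrices. Put
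\[
S_a=\begin{pmatrix}1&0\\a&1\end{pmatrix},\qquad M_a=\begin{pmatrix}a&1\\1&0\end{pmatrix}.
\]
The value of $c$ in the next lemma goes back to \cite{FU}. We also need the displacement bound.

\begin{lemma}\label{lem:shear}
Let $y_1\ne0$, $y'=(y_1,y_2+ay_1-m)\in\cS$ and $c=a-2m\operatorname{sgn}y_1$, where $a,m\in\Z$. There is an affine homeomorphism $\Psi:F(y)\to F(y')$ with derivative $\pm S_a$ such that $\Psi(x+\lambda)=\Psi(x)+S_c\lambda$ and
\[N(\Psi x)-S_cN(x)=(0,O(|c|+1)).\]
In particular $(M_a)_*(y)=M_c$.
\end{lemma}
\begin{proof}
Assume $y_1>0$. Let $\psi$ be the continuous odd function with slope $a-m/y_1$ on $[-y_1,y_1]$, slope $a$ on $[y_1,1-y_1]$, and $\psi(s+1)=\psi(s)+c$. The map $(x_1,x_2)\mapsto(x_1,x_2+\psi(x_1))$ defines a homeomorphism $F(y)\to F(y')$. It has the required equivariance and displacement, since $|\psi|\le|c|+1$ on $[-\frac12,\frac12]$.

Its derivative is $S_a$ except on the parallelograms between consecutive slits of a column. Such a parallelogram is filled by closed vertical leaves of length $2$, one for each distance $s\in(0,y_1)$ from the axis of the column. Shift this leaf along itself by $m(s-y_1)/y_1$. For $s=y_1$ this is the identity. For $s=0$ it is an integer shift, which respects the folding. The composition of the two maps is $\Psi$.
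\end{proof}

The surface $F(y)$ and the construction above make sense whenever $0<|y_1|<\frac12$, and they depend continuously on $y$. Taking $a=0$, and exchanging the coordinates if necessary, we see that the tori $T(y)$ form a continuous family over $\R^2\setminus\frac12\Z^2$. Parallel transport in homology across a side of a tile is a shear by $\pm2$. Hence transport along a segment of bounded length is bounded. Transport commutes with the maps induced by $GL(2,\Z)$.

\subsection{The coding}
Consider rays of direction $(-\alpha,1)$ with $0<\alpha<1$. Sliding $y$ along this direction to the first axis gives $(b,0)$, where $b=y_1+y_2\alpha$. We therefore regard $y$ as a \emph{line} of slope $y_2$ in the $(\alpha,b)$-plane. A point $(\alpha,b)$ is \emph{generic} if $\alpha$ is irrational and $2b\notin\Z+\alpha\Z$.

On $\cR=[0,1]\times[0,\frac12]$ define a symmetric Ostrowski map $(\alpha,b)\mapsto(\alpha',b')\in\cR$ by
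\[
1/\alpha=a+\alpha',\qquad b/\alpha=m\pm b',\qquad a,m\in\Z.
\]
The triple $(a,m,\pm)$ is a \emph{letter}. It acts on lines by $y\mapsto\pm(M_ay-(m,0))$, and its \emph{cocycle} is $M_{a-2m}$. Note that $-1\le a-2m\le a$.

A \emph{word} $\omega$ is an initial part of an itinerary, and its \emph{cell} is the set of points whose itinerary begins with $\omega$. The word is \emph{full} if its cell is mapped onto $\cR$. Let $\rho(\omega)\in G$ be the product of the cocycles of the letters, later letters on the left. Let $A_\omega$ be the action on lines. The \emph{base} of $\omega$ is the sequence $\ba=(a_1,\dots,a_n)$ of its partial quotients. Write
\[
M_\ba=M_{a_n}\cdots M_{a_1}=\begin{pmatrix}q&p\\q'&p'\end{pmatrix},\qquad \alpha_\ba=p/q,\qquad q(\omega)=q(\ba)=q.
\]
Then $A_\omega y=\pm(M_\ba y-\lambda)$ with $\lambda\in\Z^2$. Also $\|\rho(\omega)\|\lesssim q$, $n\lesssim1+\log q$, and $1\le q(\ba\ba')/(q(\ba)q(\ba'))\le2$. The inverse branch of $\omega$ is projective. It has $\alpha=(p+p'\alpha')/(q+q'\alpha')$ and divides vertical distances by $q+q'\alpha'$. So the cell lies over an interval $I_\ba$ of length $\asymp q^{-2}$ and has height $O(1/q)$.

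\begin{lemma}\label{lem:markov}
The image of a cell is a union of some of the four triangles cut out by the diagonals of $\cR$. Every word can be made full by appending one of finitely many words. Every element of $G$ is the cocycle of a full word.
\end{lemma}
\begin{proof}
Write a letter as $(a,k)$ with $k=\lfloor2b/\alpha\rfloor\le a$, so that $m=\lceil k/2\rceil$. It is full if $k<a$. The four lines $2b\in\{0,1,\alpha,1-\alpha\}$ are mapped into their own union, which gives the first claim.

The left and bottom triangles contain the cells of $(3,1)$ and $(2,0)$. The letter $(1,0)$ maps the right triangle onto the union of the left and top ones. The cell of $(1,1)$ lies in the top triangle and is mapped onto the union of the top and right ones. This gives the second claim.

The full words $(2,1)$, $(1,0)$ and $(1,1)(1,0)(3,1)$ have cocycles $M_0$, $M_1$ and $M_1^2M_{-1}$. With $E=M_1M_0$ we have $M_1^2M_{-1}E^2=\operatorname{diag}(-1,1)$, which conjugates $E$ to $E^{-1}$. So these cocycles generate $G$ as a semigroup.
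\end{proof}

It follows that there are $\asymp q$ words with a given base, and at most four of them have the same $A_\omega$. A full word followed by any word is again a word.

Every inverse branch maps the box $[0,1]\times[-1,2]$ into itself. Let $\cN$ be the set of lines that meet this box. Then
\begin{equation}\label{eq:slope}
A_\omega y\in\cN\quad\Longrightarrow\quad y\in\cN\ \text{ and }\ |(A_\omega y)_2|\le8+|y_2|/q(\omega).
\end{equation}
Indeed, pull back a point of the box that lies on $A_\omega y$, obtaining points $(\alpha_j,b_j)$ of the box. The successive slopes satisfy $|v_{j+1}|\le2+\alpha_j|v_j|$. Moreover $\alpha_j\alpha_{j+1}\le\frac12$ and $\prod\alpha_j\le1/q$.

\begin{lemma}\label{lem:slide}
Let $y$ be a line through a generic point of the cell of $\omega$, with $|y_2|\le C$. Then $\rho(\omega)=B\,(M_\ba)_*(y)\,B'$, where $B$ and $B'$ lie in a finite set depending only on $C$.
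\end{lemma}
\begin{proof}
Apply $S_a$ to $(b,0)$, and slide the result along the new direction of the rays to $(0,b/\alpha)$. The slide stays in the strip $0<y_1<\frac12$, so the total action on homology is $S_{a-2m}$. Thus the cocycle of a letter is the action of $M_a$ followed by a slide.

Slides commute with the action and compose along a single line, which avoids $\frac12\Z^2$ by genericity. Hence $\rho(\omega)$ is obtained by sliding from $(b,0)$ to $y$, applying $M_\ba$, and sliding back to the first axis. Both slides have bounded length by \eqref{eq:slope}.
\end{proof}

\section{Geometric step of the proof}\label{sec:geom}
Let $(\alpha,b)\in(0,1)\times\R$ be generic, with $\alpha=[0;a_1,a_2,\dots]$. Choose a line $y$ through it such that no $M_{(a_1,\dots,a_n)}y$ has a coordinate in $\frac12\Z$, and put $g_n=(M_{(a_1,\dots,a_n)})_*(y)$. Define sets $E^-\subset E^+$ of generic points by
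\[
E^-=\Big\{\sup_n|g_n\zeta|=\infty\text{ for all }\zeta\neq0\Big\},\qquad
E^+=\Big\{\sum_n|g_n\zeta|=\infty\text{ for all }\zeta\ne0\Big\}.
\]
As in Lemma~\ref{lem:slide}, these conditions do not depend on $y$. On $\cR$ we may replace $g_n$ by the cocycle of the first $n$ letters. Both sets are invariant under $b\mapsto\pm b+j$, $j\in\Z$. Over $I_\ba$ they are also invariant under the projective map that acts on lines by $y\mapsto M_\ba y-\lambda$.

The main theorems follow from the next two statements and the bounds on $d_*$ in Proposition~\ref{prop:bounds}.

\begin{theorem}\label{thm:curve}
If $\varphi\in C^\infty[0,1]$ and $\varphi''$ does not vanish, then each of the two sets $\{\alpha:(\alpha,\varphi(\alpha))\in E^\pm\}$ has dimension $d_*$. Moreover $\dim E^+\le1+d_*$.
\end{theorem}

\begin{theorem}\label{thm:crit}
Let $(\alpha,b)$ and $y\in\cS$ be as above. If $(\alpha,b)\notin E^+$, the direction $(-\alpha,1)$ is trapped on $F(y)$. If $(\alpha,b)\in E^-$, it is not.
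\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:lattices}]
The basis $v_1,v_2$ of $\Lambda$ that turns the flat model into $F(y)$ can be kept fixed as $\theta$ varies locally. After a signed permutation, the direction is $v_2-\alpha v_1$ with $0\le\alpha\le1$. The slit is perpendicular to it, so
\[b=\varphi(\alpha)=\pm R\,|v_2-\alpha v_1|,\]
and $\varphi''$ does not vanish. Only countably many $\theta$ violate the hypotheses of Theorem~\ref{thm:crit}. Renormalizing an interval $I_\ba$ to $[0,1]$ gives a curve of the same form in another basis. So Theorem~\ref{thm:curve} applies in every arc, and Theorem~\ref{thm:main} follows.

Now fix $R$ and the vertical direction. The map $\Lambda\mapsto(\alpha,b)$ is locally a submersion, and the hypotheses of Theorem~\ref{thm:crit} fail only on countably many surfaces. This gives the upper bound $2+d_*$. The admissible lattices are foliated by a two-parameter family of circles $\{r_\theta\Lambda\}$, where $r_\theta$ is the rotation by $\theta$. On each circle the exceptional set has dimension $d_*$. The slicing inequality \cite[Theorem 7.7]{Ma} gives the lower bound.
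\end{proof}

We prove Theorem~\ref{thm:crit} now and Theorem~\ref{thm:curve} in Sections~\ref{sec:upper} and \ref{sec:lower}. Write $(w_{n-1},w_n)=(g_n^{-1}e_1,g_n^{-1}e_2)$ and $\eta(w)=|\det(w,\zeta)|$. If $g_{n+1}=M_cg_n$, then
\begin{equation}\label{eq:w}
w_{n+1}=w_{n-1}-cw_n,\qquad |g_n\zeta|\asymp\eta(w_{n-1})+\eta(w_n).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Let $\Psi_n$ be the affine map from $F(y)$ obtained by applying Lemma~\ref{lem:shear} and exchanging the coordinates, $n$ times.

Suppose that $\sum|g_n\zeta|<\infty$, and put $\ell_n(x)=\det(\zeta,g_n^{-1}N(\Psi_nx))$. By Lemma~\ref{lem:shear} and \eqref{eq:w},
\[
|\ell_{n+1}-\ell_n|\lesssim(|c|+1)\eta(w_n)\le\eta(w_{n-1})+\eta(w_n)+\eta(w_{n+1}).
\]
So $\ell_n-\ell_0$ is bounded uniformly in $x$ and $n$. Let $x$ and $x'$ be joined by a ray segment without singular points. For large $n$, $\Psi_n$ contracts this segment to length at most $1$, and it then crosses $O(1)$ sides of tiles. Hence $\ell_n(x)-\ell_n(x')\to0$, and $\ell_0(x)-\ell_0(x')$ is uniformly bounded. By genericity there are no saddle connections in this direction, so the same bound holds along rays through an end of a slit. The direction is trapped.

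Conversely, suppose that $\det(\zeta,\cdot)$ varies by at most $C$ along every ray. Pull back a vertical side of a tile by $\Psi_n$. We get a straight segment in $F(y)$ whose ends differ by $w_n$, and which unfolds to the vector $\pm(-p,q)$. Push its points along rays to the horizontal line through its initial point. In the unfolded picture this sweeps out the triangle with vertices $0$, $(-p,q)$, $(q\alpha-p,0)$.

Since $p/q$ is a best approximation to $\alpha$, this triangle contains $O(1)$ points of any translate of $\Z^2$. So it contains $O(1)$ ends of slits. The segment therefore splits into $O(1)$ pieces, each of which is carried by rays onto a horizontal segment of length at most $1$. Thus $\eta(w_n)\lesssim C+1$ for all $n$, and $(\alpha,b)\notin E^-$.
\end{proof}

\section{The period map and the critical exponent}\label{sec:exp}

\subsection{Definition of $d_*$}
For $g\in G$ put
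\[
G_d(g)=\sum_{\gamma\in GL(2,\Z)}\|\gamma\|^{-2d}\Leb\{y\in\cS:\gamma_*(y)=g\}.
\]
Allowing the value $+\infty$, define
\[
\beta_1(d)=\limsup_{X\to\infty}\frac{\log\sum_{\|g\|\le X}G_d(g)}{\log X},\qquad
\beta_2(d)=\limsup_{X\to\infty}\frac{\log\sum_{\|g\|\ge X}G_d(g)^2}{\log X}.
\]
Both are non-increasing in $d$. We set
\begin{equation}\label{eq:dstar}
d_*=\inf\{d:\beta_1(d)+\beta_2(d)<0\}.
\end{equation}
There are $\asymp X^2$ elements of norm at most $X$, so the Cauchy--Schwarz inequality gives $\beta_1\le\max(0,1+\beta_2/2)$. Hence
\begin{equation}\label{eq:CS}
\beta_2<-\tfrac23\quad\Longrightarrow\quad\beta_1+\beta_2<0\quad\Longrightarrow\quad\beta_1<\tfrac23 .
\end{equation}

We compare $G_d$ with sums over words. Let
\begin{align*}
p_Q(g)&=Q^{-3}\,\#\{\omega:Q\le q(\omega)<2Q,\ \rho(\omega)=g\},\\
P_Q(g)&=Q^{-2}\sum_{Q\le\|\gamma\|<2Q}\Leb\{y\in\cS:\gamma_*(y)=g\}.
\end{align*}
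Define $p^\circ_Q$ by counting only full words. Define $P^\circ_Q$ by counting only those $y$ for which $y$ and $\gamma y$ are at distance at least $1/8$ from $\frac12\Z^2$. Write $f\prec f'$ if $f_Q(g)\lesssim\sum f'_{Q'}(BgB')$, where the sum runs over $Q'\asymp Q$ and over $B,B'$ in a fixed finite set.

\begin{lemma}\label{lem:dict}
We have $p\prec p^\circ\prec P^\circ\le P\prec p$. When the right side is $p^\circ$, the factors $B,B'$ can be omitted.
\end{lemma}
\begin{proof}
The first relation and the last assertion follow from Lemma~\ref{lem:markov}, by attaching bounded words.

For a full word $\omega$, consider the lines $y$ with $y_2\in[\frac18,\frac14]$ and $(A_\omega y)_1\in[\frac18,\frac38]$. They meet the cell of $\omega$ and form a set of measure $\asymp1/q$. For a given base these sets have bounded overlap. Lemma~\ref{lem:slide} gives $p^\circ\prec P^\circ$.

Up to signed permutations on both sides, every $\gamma$ is some $M_\ba$. Fix an irrational $\alpha\in I_\ba$. After a change of sign and an integer translation, almost every $y\in\cS$ passes through a generic point $(\alpha,b)\in\cR$. The set of $y$ that lead to a given word has measure $O(1/q)$. Lemma~\ref{lem:slide} gives $P\prec p$.
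\end{proof}

Consequently $\beta_1$ and $\beta_2$ do not change if $G_d$ is replaced by
\[\cG_d(g)=\sum_{\rho(\omega)=g}q(\omega)^{-1-2d},\]
or by $\sum_QQ^{\kappa}P_Q^\circ(g)$. Since $P_Q(g^{-1})=P_Q(g)$, we also have
\begin{equation}\label{eq:sym}
p_Q(g)+p_Q(g^{-1})\lesssim\tilde p_Q(g):=\sum_{Q'\asymp Q}p^\circ_{Q'}(g),\qquad \cG_d(g^{-1})\asymp\cG_d(g).
\end{equation}
Put $d_0=\inf\{d:\cG_d(1)<\infty\}$. Then $d_0\le d_*$.

\subsection{The period map}
Identify the hyperbolic plane $\HH$, of curvature $-1$, with the set of conformal structures on $\R^2$. Then $\operatorname{dist}(i,\gamma i)=2\log\|\gamma\|$. A point $z\in\HH$ makes $T(y)$ a marked elliptic curve, with modulus $f(z,y)\in\HH$. The map $f(\cdot,y)$ is holomorphic, and
\[f(\gamma z,\gamma\cdot y)=\gamma_*(y)f(z,y).\]
It stays in a compact set when $z$ does and $y$ stays away from $\frac12\Z^2$.

Let $\Phi\in[0,1]$ be the squared hyperbolic norm of $\partial_zf$. It is a function on the probability space $\cX=SL(2,\Z)\backslash(\HH\times\T^2)$. By the Kontsevich--Forni formula \cite{Fo,EKZ}, its integral is the non-negative Lyapunov exponent of the cocycle. By \cite{Ba} this exponent is $1/2$, as explained in \cite[Section 5]{FS}. Thus
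\begin{equation}\label{eq:half}
\int_\cX\Phi=\tfrac12 .
\end{equation}

\begin{lemma}\label{lem:green}
\textup{(i)} $p_Q(g)\lesssim\|g\|^{-2}$.

\textup{(ii)} If $d>d_0$, then convolution by $\cG_d$ is bounded on $\ell^2(G)$, and also on $\ell^2$ of the primitive vectors modulo sign. The contribution of the words with $q>Q$ has norm $O(Q^{-c})$ for some $c>0$.
\end{lemma}
\begin{proof}
(i) Let $k$ be a Poisson kernel with $k(i)=1$ and $k(g^{-1}i)\asymp\|g\|^2$. For $y$ away from $\frac12\Z^2$, the positive harmonic function $k\circ f(\cdot,y)$ is $O(1)$ at $i$. Its integral over the ball of radius $2\log Q+O(1)$ about $i$ is therefore $O(Q^2)$. For each $\gamma$ counted in $P_Q^\circ(g)$, the function is $\gtrsim\|g\|^2$ on the unit ball about $\gamma^{-1}i$. These balls have bounded overlap, so $P^\circ_Q(g)\lesssim\|g\|^{-2}$.

(ii) Let $d_0<d'<d$. A word has $O(1)$ prefixes with $q\asymp Q$. So it is a concatenation of $2n$ such words in at most $C^n$ ways, and
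\[\tilde p_Q^{*2n}(1)\le (CQ^{2d'-2})^{2n}\,\cG_{d'}(1).\]
By \eqref{eq:sym} and Kesten's formula \cite{Ke}, convolution by $p_Q$ has norm $O(Q^{2d'-2})$ on $\ell^2(G)$. The same bound holds on primitive vectors, since their stabilizers are amenable. Multiply by $Q^\kappa$ and sum over $Q$.
\end{proof}

\begin{proposition}\label{prop:bounds}
We have $7/8<d_*<0.967$.
\end{proposition}
\begin{proof}
We use the usual relation between critical exponents and the spectrum of the Laplacian; compare \cite{Su}. Let $\nabla$ and $\Delta\ge0$ be the gradient and the Laplacian along the leaves $\HH\times\{y\}$, and let $\cE(\psi)=\int|\nabla\psi|^2$. For $\frac12<d<1$ and $\lambda=d(1-d)$, the Green kernel of $\Delta-\lambda$ on $\HH$ is locally integrable, and is $\asymp e^{-dr}$ at distance $r\ge1$.

\emph{Upper bound.} Let $\psi$ be a function of $L^2$ norm one on the cover of $\cX$ defined by the cocycle. On this cover $\im f$ is a well defined positive function, harmonic on leaves, and $\Delta\sqrt{\im f}=\frac14\Phi\sqrt{\im f}$. Hence
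\[x:=\int\Phi|\psi|^2\le4\cE(\psi).\]
Let $u$ be the $\ell^2$ norm of $\psi$ along the fibres of the cover, so that $\cE(u)\le\cE(\psi)$. On functions of mean zero on $\cX$ we have $\Delta\ge\frac14$. This is classical for the modular surface, and the nonzero Fourier modes in $y$ are functions on a parabolic quotient of $\HH$. By \eqref{eq:half} and Cauchy--Schwarz, $\int u\le\sqrt{x/2}+\sqrt{(1-x)/2}$. Therefore
\[
4\cE(\psi)\ge\max\Big(x,\ \tfrac12-\sqrt{x(1-x)}\Big)\ge\frac{2-\sqrt2}4 .
\]

We now use Agmon's method \cite{Ag}. Let $\phi$ be a bounded truncation of $s\operatorname{dist}(i,f)$, with $0<s<\frac12$. Since $|\nabla\phi|^2\le s^2\Phi$,
\[
\operatorname{Re}\langle(\Delta-\lambda)\psi,e^{2\phi}\psi\rangle\ge\Big((1-4s^2)\frac{2-\sqrt2}{16}-\lambda\Big)\|e^\phi\psi\|^2 .
\]
For $d=0.9664$ we have $\lambda<(2-\sqrt2)/18$, so the constant is positive for some $s>1/6$. Apply the inequality to $\psi=(\Delta-\lambda)^{-1}\psi_0$, where $\psi_0$ is the indicator of a large compact set, and remove the truncation. Integrating $\psi$ over the deck translates of this set gives
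\[\sum_g\|g\|^{4s}\Big(\sum_QQ^\kappa P_Q^\circ(g)\Big)^2<\infty.\]
Thus $\beta_2(d)<-\frac23$, and $d_*\le0.9664$ by \eqref{eq:CS}.

\emph{Lower bound.} The spherical function on $\HH$ with eigenvalue $2/9$ is positive definite and is $\asymp e^{-r/3}$. It gives an equivariant map $v$ from $\HH$ to the unit sphere of a real Hilbert space, with $|\nabla v|^2=2/9$. For a real function $u$ on $\cX$, the section $\psi=u\,v(f)$ has energy $\int(|\nabla u|^2+\frac29\Phi u^2)$. We claim that for some bounded $u$ with bounded gradient,
\begin{equation}\label{eq:test}
\mathcal I:=\int\Big(|\nabla u|^2+\tfrac29\Phi u^2-\tfrac7{64}u^2\Big)<0 .
\end{equation}
Assume this for the moment. Cutting off along leaves, we may take $u$ compactly supported and vanishing near $\frac12\Z^2$. Then $\psi$ has spectral mass below $7/64$. So $\int_0^\infty e^{\lambda t}\langle e^{-t\Delta}\psi,\psi\rangle\,dt=\infty$ for some $d>7/8$. Unfolding gives $\sum_gG_d(g)\|g\|^{-2/3}=\infty$. Hence $\beta_1(d)\ge\frac23$, and $d_*\ge d$ by \eqref{eq:CS}.

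To prove \eqref{eq:test} we work in the cusp $Y=\im z>1$. Write the flat torus as $\C/(\Z+z\Z)$, let $\pm\xi$ be the ends of the slit, and put $x=1-2|\im\xi|/Y\in(0,1)$. The curve $T(y)$ is the double cover of the sphere branched at the three half-period values $\wp_1=\wp(\frac12),\wp_2,\wp_3$ and at $\wp(\xi)$. As $Y\to\infty$ with $x$ fixed, the cross-ratio of these four points has modulus
\[
\Big|\frac{\wp_3-\wp_2}{\wp_1-\wp_2}\Big|\,\Big|\frac{\wp_1-\wp(\xi)}{\wp_3-\wp(\xi)}\Big|\sim16e^{-\pi Y}\cdot\frac{\pi^2}{4\pi^2e^{-\pi(1-x)Y}}=4e^{-\pi xY}.
\]
This modulus is also asymptotic to $16e^{-\pi h}$, where $h=\im f$. So $h=xY+c_0+o(1)$, with $c_0=(\log4)/\pi<0.45$.

Denote by a bar the average over $\operatorname{Re}z$ and $\operatorname{Re}\xi$, with $x$ and $Y$ fixed. Since $h$ is harmonic, $\bar h=xY+c_0$ exactly. The function $D=\overline{\log h}-\log\bar h$ is non-positive and tends to $0$ as $Y\to\infty$. In Euclidean terms,
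\[\operatorname{div}\big(\bar h^2\nabla\log(h/\bar h)\big)=-\bar h^2|\nabla\log(h/\bar h)|^2\le0,\]
so $\bar h^2D'$ is non-increasing. If $D'$ were negative somewhere, it would stay negative and $D$ could not tend to $0$. Hence $D'\ge0$. Since $\bar\Phi=-Y^2(\overline{\log h})''$, in the variable $\tau=1/(xY)$ this says that
\[\int_0^\tau\bar\Phi\,d\tau'\ge\frac\tau{1+c_0\tau}.\]

The region $\tau<1$ embeds in $\cX$, and the distribution of $\tau$ there is $\frac3{2\pi}d\tau$. Take $u=\tau^{1/14}$ on this region and $u=1$ elsewhere. Integration by parts and Jensen's inequality give
\[
\int_0^1\bar\Phi(1-u^2)\,d\tau\ge\frac17\int_0^1\frac{\tau^{1/7}\,d\tau}{1+c_0\tau}\ge\frac1{8(1+8c_0/15)}\ge\frac{25}{248}.
\]
Also $\int_0^1\tau^2u'^2\,d\tau=1/224$ and $\int_0^1(1-u^2)\,d\tau=1/8$. By \eqref{eq:half},
\[
\mathcal I\le\frac19-\frac7{64}-\frac3{2\pi}\Big(\frac{25}{1116}-\frac7{512}-\frac1{224}\Big)<0.00174-0.00203<0.\qedhere
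\]
\end{proof}

\section{Transfer operators on the space of lines}\label{sec:transfer}
Put $\cK=\{y\in\cN:|y_2|\le16\}$. Fix a smooth compactly supported $\chi$ with $0\le\chi\le1$ that equals $1$ on $\cK$ and vanishes for $|y_2|\ge32$.

We consider functions $F$ on $\R^2$ with values in a weighted $\ell^2$ space, supported within distance $1$ of $\supp\chi$. We write $\|F\|_r$ for the norm in $H^r$, and $\|F\|_*$ for the $\ell^2$ norm of the $L^1$ norms of the components. If $\mathsf S_\delta$ is a mollifier at scale $\delta$, then
\begin{equation}\label{eq:moll}
\|F-\mathsf S_\delta F\|_{r'}\lesssim\delta^{r-r'}\|F\|_r\quad(0\le r'\le r<1),\qquad\|\mathsf S_\delta F\|_0\lesssim\delta^{-1}\|F\|_* .
\end{equation}

Given a set of words with $q\ge4$, and operators $W(\omega)$ between two such $\ell^2$ spaces, define
\[
TF=\chi\sum_\omega W(\omega)\,F\circ A_\omega=\sum_\ba U_\ba ,
\]
where $U_\ba$ collects the words with base $\ba$. By \eqref{eq:slope}, if $F$ is supported in $\cN$ then so is $TF$. In that case, when a product of such operators is evaluated at a line of slope at most $16$, all cutoffs may be ignored.

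\begin{lemma}\label{lem:LY}
Let $\frac12<r<1$ and $\|W(\omega)\|\le w$. Then $\|U_\ba\|_r\lesssim wq(\ba)^r\|F\|_r$. If all the words have $q\asymp Q$, then
\begin{equation}\label{eq:LY}
\|TF\|_r\lesssim w\big(Q^{1+r}\|F\|_r+Q^{1+2r}\|F\|_0\big)\lesssim w\big(Q^{1+r}\|F\|_r+Q^4\|F\|_*\big).
\end{equation}
If $F$ is a function of mean zero on $\T^2$, then $\|\sum_\ba F\circ M_\ba\|_r\lesssim Q^{1+r}\|F\|_r$ for any set of bases with $q\asymp Q$.
\end{lemma}
\begin{proof}
Fix $\ba$. The maps $A_\omega=\pm(M_\ba\cdot-\lambda)$ preserve area, and each occurs at most four times. Moreover $M_\ba$ preserves $\Z^2$. So the images of a given compact set under these maps have bounded overlap, and so do the preimages, uniformly over translates of the set. With $D_zF=F(\cdot+z)-F$, it follows that $\|U_\ba\|_0\lesssim w\|F\|_0$ and
\[
\|D_zU_\ba\|_0\lesssim w\big(\|D_{M_\ba z}F\|_0+\min(1,|z|)\|F\|_0\big).
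\]
This gives the bound for $\|U_\ba\|_r$.

The vector $e_\ba=(-\alpha_\ba,1)$ satisfies $M_\ba e_\ba=(0,\pm1/q)$. Square the last inequality, put $z=se_\ba$, and integrate against $|s|^{-1-2r}ds$. Combining the result with the bound for $\|U_\ba\|_r$, we get
\[
\int\varpi_\ba|\widehat U_\ba|^2\lesssim w^2\big(Q^{-2r}\|F\|_r^2+\|F\|_0^2\big),\qquad\varpi_\ba(k)=|k\cdot e_\ba|^{2r}+\big(|k|/Q^2\big)^{2r}.
\]
The fractions $\alpha_\ba$ are $\gtrsim Q^{-2}$ apart, and each occurs at most twice. Since $2r>1$, this gives $\sum_\ba\varpi_\ba(k)^{-1}\lesssim Q^{4r}|k|^{-2r}$. By Cauchy--Schwarz,
\[|k|^{2r}|\widehat{TF}|^2\lesssim Q^{4r}\sum_\ba\varpi_\ba|\widehat U_\ba|^2.\]
There are $O(Q^2)$ bases, so the first bound in \eqref{eq:LY} follows. The second follows from \eqref{eq:moll} with $\delta=1/Q$. On $\T^2$ the same computation applies to Fourier series. There is then no cutoff, and hence no term $\|F\|_0$.
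\end{proof}

Now fix $\varphi$ as in Theorem~\ref{thm:curve}. Let $m_\ba$ be the uniform probability measure on the lines through $(\alpha_\ba,\varphi(\alpha_\ba))$ with slope in $[-1,1]$. We need the following case of a theorem of Beresnevich, Vaughan and Velani \cite[Theorem 3]{BVV}. For all $C,\vep>0$,
\begin{equation}\label{eq:BVV}
\#\{(p,q):0\le p\le q,\ Q\le q<2Q,\ \operatorname{dist}(q\varphi(p/q)-s,\Z)\le C/Q\}\lesssim Q^{1+\vep}.
\end{equation}
The bound is uniform in $s\in\R$, since the shift enters the proof in \cite[Section 2]{BVV} only through a factor of modulus one that is discarded.

\begin{lemma}\label{lem:trace}
Let $\frac12<r<1$ and $\beta>\frac52-r$. For every base $\ba'$, every Hilbert space valued $U\in H^r$ supported in a fixed compact set, and either choice of sign,
\[
\sum_{q(\ba)\le Q}\ \sum_{\lambda\in\Z^2}\Big|\int U\big(\pm(M_\ba y-\lambda)\big)\,d(m_{\ba\ba'}-m_\ba)(y)\Big|\lesssim Q^\beta\|U\|_r .
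\]
\end{lemma}
\begin{proof}
It suffices to treat $Q\le q(\ba)<2Q$. We have $|\alpha_{\ba\ba'}-\alpha_\ba|\le q^{-2}$. So both measures are carried by $y\mapsto\pm(M_\ba y-\lambda)$ to uniform measures on segments of length $\asymp1/Q$. These segments lie in a ball $B$ of radius $C/Q$ about $\pm((q,q')\varphi(p/q)-\lambda)$. The trace theorem and the Poincar\'e inequality, rescaled to $B$, bound the corresponding term by a constant times
\[
Q^{1-r}\Big(\iint_{B\times B}\frac{|U(y)-U(y')|^2}{|y-y'|^{2+2r}}\,dy\,dy'\Big)^{1/2}.
\]
Only $O(Q^2)$ of the balls meet $\supp U$. By \eqref{eq:BVV}, applied to the first coordinate, each point lies in $O(Q^{1+\vep})$ of them. Now apply Cauchy--Schwarz.
\end{proof}

In the last two sections we have $7/8<d<1$. This is exactly what allows us to fix $r$ and $\beta$ with
\begin{equation}\label{eq:r}
\tfrac12<r<2d-1,\qquad\tfrac52-r<\beta<2d .
\end{equation}

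\section{The upper bound in Theorem~\ref{thm:curve}}\label{sec:upper}
Fix $d\in(d_*,1)$. By \eqref{eq:CS} there is $s\in(0,\frac23)$ such that for $Y\ge1$
\begin{equation}\label{eq:S}
\sum_{\|g\|\le Y}\cG_d(g)\lesssim Y^s,\qquad\sum_{\|g\|\ge Y}\cG_d(g)^2\lesssim Y^{-s}.
\end{equation}
Fix a small $\vep>0$. For a large integer $t$ put $X=e^{\vep t}$. We name three kinds of words, each of which may be empty.
\begin{itemize}
\item A \emph{turn} is a word whose cocycle sends $e_1$ or $e_2$ to $\pm e_1$ or $\pm e_2$.
\item A \emph{step} is a word with $\|\rho\|\le Xt^5$.
\item A \emph{loop of depth $Y$} is a word with $\|\rho\|\le t^3$ that has a prefix with $\|\rho\|\ge Y$.
\end{itemize}
Let $0\le K\le1+1/\vep$, and let $a$ be a power of $2$. A \emph{$t$-pattern of type $(K,a)$} is a word with $\lfloor\log q\rfloor=t$ that consists of the following parts, in order:
\begin{enumerate}
\item $K+2$ pairs (turn, step), followed by a turn;
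\item a letter with partial quotient in $[a,2a)$, a turn, and a loop of depth $X^K/(at^5)$.
\end{enumerate}
We allow one more type, in which $K=0$ and part (2) is omitted. There are $O_\vep(t)$ types.

\begin{lemma}\label{lem:pattern}
The itinerary of a point of $E^+\cap\cR$ begins with a $t$-pattern for infinitely many $t$.
\end{lemma}
\begin{proof}
Let $g_n$ be the cocycle of the first $n$ letters. The vectors $w_{-1},w_0,w_1,\dots$ of \eqref{eq:w}, taken up to sign, form a path in the Farey graph. The entries of $g_jg_i^{-1}$ are the determinants of $w_{i-1},w_i$ against $w_{j-1},w_j$. In this proof $|w|$ is the $\ell^1$ norm, and $n\lesssim t$ is the length of the pattern being constructed.

If a vertex $w$ is moved to $\infty$, two adjacent finite vertices differ by at most $1$. Hence, if $w$ is not among $w_i,\dots,w_j$,
\begin{equation}\label{eq:fan}
|\det(w_i,w_j)|\le(j-i)\,|\det(w_i,w)|\,|\det(w_j,w)| .
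\end{equation}
Consider the part of the path from a visit to $u$ up to the next visit to $u'\ne u$. Cut it one letter after the last visit to $u$. The first piece is a turn. By \eqref{eq:fan}, the second has $\|\rho\|\lesssim n^2|\det(u,u')|$. So if $|\det(u,u')|\lesssim n^2X$, this part is a pair (turn, step). The part between two visits to the same vertex is a turn.

In particular, we are done if $|w_n|\le n^2$ infinitely often. Assume not, so that each vertex is visited finitely often. Every point of the projective line has arbitrarily small neighbourhoods cut off by at most three vertices. So the path converges to a point $\zeta$. If $\zeta$ were rational, the path would visit infinitely many neighbours of $\zeta$, and these would have norm $O(n)$ by \eqref{eq:fan}. Thus $\zeta$ is irrational. Changing signs of coordinates, we assume that $\zeta$ is positive, and we normalize $|\zeta|=1$.

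Consider the Farey triangles crossed on the way from the edge $(w_{-1},w_0)$ to $\zeta$. Each crossed edge $(x,x')$ satisfies
\begin{equation}\label{eq:edge}
|x|\,\eta(x')+|x'|\,\eta(x)=1 .
\end{equation}
Each crossed triangle has the form $(o,w',w'')$ with $w''=w'+o$, where $(o,w')$ and $(o,w'')$ are crossed and $(w',w'')$ is not. Its \emph{branch} is the set of vertices $xw'+zw''$ with $x,z\ge0$.

Since $\sum\eta(w_m)=\infty$, there are arbitrarily large $m$ with $\eta(w_m)\ge m^{-2}$. Such a vertex $w_m=xw'+zw''$ lies in the branch of a triangle far from the initial edge. By \eqref{eq:edge}, $\eta(w'),\eta(w'')\le1/|o|$, so
\begin{equation}\label{eq:depth}
x+z\ge|o|/m^2 .
\end{equation}
Let $l\le m$ be the last time, and $n\ge m$ the first time, at which the path visits $\{w',w''\}$. Put $w=w_l$. Let $t$ be determined by the first $n$ letters, and let $K=\lfloor\log|o|/\log X\rfloor$.

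\emph{The way to $w$.} Put $u_0=w_0$. For $1\le i\le K$, let $(x_i,x_i')$ be the last crossed edge with $|x_i|\le|x_i'|\le X^i$. Then $|x_i'|>X^i/2$. Let $u_i$ be the endpoint of this edge that is visited first. These first visits occur in order, and no later than any visit to $o,w',w''$.

If $u_i=x_i$, then $\eta(u_i)\le2X^{-i}$ by \eqref{eq:edge}. If $u_i=x_i'$, then \eqref{eq:fan}, applied from $w_{-1}$ and from $w_0$, gives $|x_i'|\lesssim n|x_i|$. In both cases $|u_i|\le X^i$ and $\eta(u_i)\lesssim nX^{-i}$. Since $|\det(u,u')|\le|u|\eta(u')+|u'|\eta(u)$, we get $|\det(u_{i-1},u_i)|\lesssim nX$.

If $o$ is visited before the first visit to $w$, we continue from $u_K$ to $o$ and then to $w$. The two determinants are $O(nX)$ and $1$. Otherwise $|w|\lesssim n|o|$ by \eqref{eq:fan}, so $|\det(u_K,w)|\lesssim n^2X$. In either case the word up to the first visit to $w$ consists of $K+2$ pairs (turn, step). If $l=m$, then $|o|\le m^2$ by \eqref{eq:depth}. So $K=0$, and we have a pattern without part (2).

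\emph{The loop.} Suppose $l<m<n$. Among the letters that follow a visit to $w$ before time $m$, choose one with the largest partial quotient. Say this quotient lies in $[a,2a)$. Move $w$ to $\infty$, the other vertex of $\{w',w''\}$ to $0$, and the branch to $[0,\infty]$. The path starts at a non-positive point. It moves by at most $1$ between finite vertices, and by less than $2a$ when it passes through $\infty$. Hence $x+z\lesssim ma\,|\det(w,w_m)|$. By \eqref{eq:depth}, the word from time $l+1$ to time $m$ has $\|\rho\|\gtrsim X^K/(am^3)$.

Strictly between times $l$ and $n$ the path avoids $w'$ and $w''$. By \eqref{eq:fan}, the word from time $l+1$ to time $n$ has $\|\rho\|\lesssim n^2$. So it is a loop of the required depth. The word from the first visit to $w$ up to time $l+1$ consists of a turn, the chosen letter, and a turn.
\end{proof}

Give each word the weight $q^{-1-2d}$. The turns have total weight $O(1)$ by Lemma~\ref{lem:green}(ii). The steps have total weight $O((Xt^5)^s)$, and the letters in (2) have total weight $O(a^{1-2d})$. By \eqref{eq:sym}, \eqref{eq:S} and Cauchy--Schwarz, the loops of depth $Y$ have total weight $t^{O(1)}\min(1,Y^{-s})$, even when counted with the choice of prefix. Since $s<\frac23<2d-1$, for large $t$ the $t$-patterns of a given type have total weight at most
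\begin{equation}\label{eq:weight}
t^{O(1/\vep)}X^{s(K+2)}a^{1-2d}(X^K/a)^{-s}\le X^2 .
\end{equation}
The bound $X^2$ also holds if any initial parts of the pattern are deleted.

A cell is covered by $O(q)$ discs of radius $q^{-2}$. Lemma~\ref{lem:pattern} and \eqref{eq:weight} therefore give $\dim E^+\le1+d+\vep$. Hence $\dim E^+\le1+d_*$.

\medskip
We turn to the graph of $\varphi$. By the invariance of $E^+$, it suffices to treat its intersection with $\cR$. From now on $C$ denotes constants independent of $\vep$, and $t$ is large in terms of $\vep$. Put $c=2d-1-r$ and $Q_0=X^{3/c}$. A \emph{block} is a word whose denominator first reaches $Q_0$ at its last letter. Blocks have $O(Q_0Q)$ bases with $q\asymp Q$. Every itinerary splits into blocks in a unique way, and a $t$-pattern ends within the first $O(1/\vep)$ of them.

Fix a type. We recognize its patterns by a nondeterministic automaton, ignoring the condition on $\log q$. A state records three things.
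\begin{itemize}
\item The part of the pattern being read. A loop counts as two parts, the prefix and the rest.
\item The triangles that form the image of the current cell, so that only words are read.
\item A label. In a step or a loop, this is the cocycle since that step or loop began. In a turn, it is the image of $e_1$ or $e_2$ under the cocycle since the turn began.
\end{itemize}
A part may be closed whenever its defining condition holds. After the last part, the automaton reads the rest of the current block and stops in a final state. For a block $\omega$, let $W(\omega)$ be $q(\omega)^{-2d}$ times the matrix that counts the runs over $\omega$ between two states. It acts on $\ell^2$ of the set of states. For a concatenation $\omega$ of $O(1/\vep)$ blocks, let $W(\omega)$ be the product of these matrices. Then
\begin{equation}\label{eq:W}
\|W(\omega)\|\le X^2q(\omega)^{-2d}.
\end{equation}
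Indeed, there are $t^{O(1/\vep)}$ ways to place the ends of the parts. For a given placement, either the label is never reset and is transformed injectively, or it is reset. In the second case there are $O(1)$ possible end states and $O(X^2t^{10})$ possible initial labels.

Let $T$ be the operator of Section~\ref{sec:transfer} formed from all blocks. Apply \eqref{eq:LY} for $Q\le Q_0^{1+1/c}$. For larger $Q$, sum the bound for $\|U_\ba\|_r$ over the $O(Q_0Q)$ bases. This gives
\begin{equation}\label{eq:contract}
\|TF\|_r\le CX^2Q_0^{-c}\|F\|_r+X^C\|F\|_*\le\tfrac12\|F\|_r+X^C\|F\|_* .
\end{equation}

Let $F_0$ vanish at the states that are not final. At the final states, let it be a fixed smooth non-negative function supported in $\cN\cap\supp\chi$, equal to $1$ on the lines of $\cK$ that pass within $\frac12$ of $\cR$. Put $F_j=T^jF_0$ for $j=O(1/\vep)$. The set of $y\in\supp\chi$ with $A_\omega y\in\supp\chi$ has area $O(1/q)$. So the $L^1$ norm of a component of $F_j$ is at most $O_\vep(1)$ times the total weight of the runs from that state to a final one.

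We bound the $\ell^2$ norm of these totals, as the state ranges over a given part. By Lemma~\ref{lem:green}(ii), completing the current turn, step or loop contributes $O(Xt^5)$. The later parts contribute at most $X^2$ by \eqref{eq:weight}. The rest of the last block contributes $O(Q_0^\kappa)$. Thus $\|F_j\|_*\le X^C$, and \eqref{eq:contract} gives $\|F_j\|_r\le X^C$.

Fix $N=O(1/\vep)$. For $0\le j\le N$, let $\Sigma_j$ be the component, at the initial states, of
\[\sum_\omega\int W(\omega)F_{N-j}(A_\omega y)\,dm_\ba(y),\]
where $\omega$ runs over the words made of $j$ blocks and $\ba$ is the base of $\omega$. The trace theorem gives $\Sigma_0\le X^C$. Write $F_{N-j}=\sum_{\ba'}U_{\ba'}$. Then $\Sigma_{j+1}$ is obtained from $\Sigma_j$ by integrating each $U_{\ba'}$ against $m_{\ba\ba'}$ in place of $m_\ba$. Lemmas~\ref{lem:LY} and \ref{lem:trace}, with \eqref{eq:W} and \eqref{eq:r}, give
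\[
|\Sigma_{j+1}-\Sigma_j|\lesssim X^2\sum_QQ^{\beta-2d}\cdot X^2\sum_{\ba'}q(\ba')^{r-2d}\,\|F_{N-j-1}\|_r\le X^C .
\]
Hence $\Sigma_N\le X^C$.

Suppose that $\omega$ consists of $N$ blocks, that a $t$-pattern of our type ends in its last block, and that its cell meets the graph of $\varphi$. Every line in $\supp m_\ba$ then passes within $O(q^{-2})$ of the cell, so its image under $A_\omega$ passes within $O(1/q)$ of $\cR$. Thus $\omega$ contributes at least $q^{-2d}$ to $\Sigma_N$. Since $q\ge e^t$, for $d'>d$ the intervals $I_\ba$ of these words satisfy
\[\sum|I_\ba|^{d'}\le e^{(C\vep-2(d'-d))t}.\]
For small $\vep$, this is summable over $N$, the types and $t$. By Lemma~\ref{lem:pattern}, the set $\{\alpha:(\alpha,\varphi(\alpha))\in E^+\}$ has dimension at most $d'$. Letting $d$ and $d'$ decrease to $d_*$ proves the upper bound.

\section{The lower bound in Theorem~\ref{thm:curve}}\label{sec:lower}
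Fix $d\in(7/8,d_*)$, which is possible by Proposition~\ref{prop:bounds}. Then $\kappa<\frac14$. Put $\iota=\operatorname{diag}(1,-1)$.

\subsection{A measure on $E^-$}

\begin{lemma}\label{lem:blocks}
There are arbitrarily large $Q_1,Q_2$ for which one can find numbers $A,B,\vartheta>0$ with $\vartheta A<B$, a finite set $H\subset G$, and sets of full words $\cA$, $\cB^+(h)$, $\cB^-(h)$, $h\in H$, with the following properties.
\begin{enumerate}
\item The words of $\cA$ have equal length and $q\asymp Q_1$. Their cocycles are strictly positive matrices of norm at most $e^A$.
\item Each $\cB^\pm(h)$ consists of $b_0$ words with cocycle $h^{\pm1}$ and $q\asymp Q_2$. The number $b_0$ is independent of $h$, and the length of the words depends only on the sign. The matrix $\iota h\iota$ is positive, and it expands non-negative vectors by at least $e^B$.
\item The numbers $N_1=|\cA|Q_1^{-1-2d}$ and $N_2=|H|b_0^2Q_2^{-2-4d}$ satisfy
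\[N_1\ge1,\qquad N_2\gtrsim Q_2^{-\kappa},\qquad N_1^\vartheta N_2\ge1.\]
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:markov}, attaching bounded words makes a word full and multiplies its cocycle by prescribed matrices on both sides. Every element of $G$ is a non-negative matrix up to diagonal signs on both sides. So we can make the cocycle strictly positive, with all entries comparable to its original norm. We can also conjugate it by $\iota$.

Suppose first that $d<d_0$, and choose $d_1\in(d,d_0)$. Since $\cG_{d_1}(1)=\infty$, for arbitrarily large $Q$ there are at least $Q^{1+2d_1}/\log^3Q$ full words of equal length with $q\asymp Q$ and trivial cocycle. Attach fixed words to them to obtain $\cA$ and $\cB^\pm(h)$, for a single $h$. Then $N_1,N_2\ge1$, and any small $\vartheta$ works.

Otherwise choose $d_1\in(d,d_*)$, so that $d_1>d_0$. The numbers $\beta_i=\beta_i(d_1)$ are finite and $\beta_1+\beta_2\ge0$. Moreover $-\frac23\le\beta_2\le0$ by \eqref{eq:CS}. Counting all words with $q\lesssim X$ shows that $\beta_1>0$. Let $\eta>0$ be small. There are arbitrarily large $X_1,X_2$ with
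\[\sum_{\|g\|\le X_1}\cG_{d_1}(g)\ge X_1^{\beta_1-\eta},\qquad\sum_{\|h\|\asymp X_2}\cG_{d_1}(h)^2\ge X_2^{\beta_2-\eta}.\]
By Lemma~\ref{lem:green}(ii), we may discard the words with $q>X_i^C$. Now pigeonhole on the dyadic size of $q$, on the length, and on the dyadic number of words for each $h$. Use \eqref{eq:sym} to obtain the words with cocycle $h^{-1}$, and adjust the cocycles as above. These operations lose only powers of $\log X_i$.

We obtain (1) and (2), with $e^A\asymp X_1$ and $e^B\asymp X_2$. Since $Q_2\gtrsim X_2$,
\[N_1\ge X_1^{\beta_1-2\eta},\qquad N_2\ge X_2^{\beta_2+4(d_1-d)-2\eta}.\]
For small $\eta$ and $\vartheta=(1-\eta)B/A$, this gives $N_1\geq1$, $N_1^\vartheta N_2\ge1$ and $N_2\ge X_2^{-2/3}$. The scale $Q_1$ is large because $N_1\lesssim Q_1^\kappa$.

Finally, $|H|b_0\lesssim Q_2^3$, and $b_0\lesssim Q_2^3X_2^{-2}$ by Lemma~\ref{lem:green}(i). So $N_2\lesssim Q_2^{2\kappa}X_2^{-2}$. Together with $N_2\ge X_2^{-2/3}$, this gives $X_2^{2/3}\lesssim Q_2^\kappa$ and hence $N_2\gtrsim Q_2^{-\kappa}$.
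\end{proof}

We call these words \emph{blocks} and form a random infinite word, cycle by cycle. The $i$th cycle begins with $\lceil\vartheta k_i\rceil$ blocks from $\cA$. It continues with blocks from
\[\cB^+(h_1),\dots,\cB^+(h_{k_i}),\ \cB^-(h_{k_i}),\dots,\cB^-(h_1).\]
The elements $h_j\in H$, and the blocks within the given sets, are chosen uniformly and independently. The integers $k_i$ grow so fast that
\[\Theta_i=Bk_i-A\sum_{j\le i}\lceil\vartheta k_j\rceil\to\infty.\]

\emph{Every generic point with such an itinerary lies in $E^-$.} Let $\zeta\ne0$, and let $g$ be the cocycle just before the blocks from $\cB^+$ in the $i$th cycle. It is a product of cocycles from $\cA$. If for some $i$ the entries of $g\zeta$ have the same sign, the later blocks from $\cA$ expand this vector without bound. Otherwise, for every $i$, the blocks from $\cB^+$ expand $g\zeta$ to length at least $e^{\Theta_i}|\zeta|$.

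After $n$ blocks, let $\sigma$ be the list of those $h_j$ that have been used but not yet cancelled. It is uniformly distributed. Let $\Pi_n$ be the product of the scales $Q_1$ or $Q_2$ of these $n$ blocks. Let $x_n$ be the product of a factor $N_1$ for each block from $\cA$ and a factor $N_2^{1/2}$ for each other block. Lemma~\ref{lem:blocks}(3) gives $x_n\ge1$. The probability of a word $\omega$ of $n$ blocks is
\begin{equation}\label{eq:prob}
\mu(\omega)=\Pi_n^{-1-2d}\,x_n^{-1}\,|H|^{-|\sigma|/2}\le\Pi_n^{-1-2d}.
\end{equation}

Below, $C$ is independent of $Q_1$ and $Q_2$, whereas constants implied by $\lesssim$ may depend on the blocks. We fix a small $\vep>0$ and take $Q_1,Q_2$ large in terms of $d$ and $\vep$.

\subsection{Regularity of the projections}
Let $\mu_{n,\sigma}$ be the distribution on $\cR$ of the point coded by the blocks after the $n$th, given $\sigma$. Define its Radon transform
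\[
Z_n(\sigma,y)=\chi(y)\int\binom1\alpha\,\delta_0(b-y_1-y_2\alpha)\,d\mu_{n,\sigma}(\alpha,b),
\]
where $\delta_0$ is the Dirac mass. We regard $Z_n$ as taking values in the space of $\C^2$-valued functions of $\sigma$, with the $L^2$ norm of the uniform probability. It is supported in $\cN$, and its components have total mass at most $C$.

The formula for the inverse branches gives $Z_n=T_nZ_{n+1}$. Here $T_n$ is an operator as in Section~\ref{sec:transfer}. Its coefficient $W(\omega)$ updates $\sigma$ and multiplies by the transpose of $M_\ba$ and by the conditional probability of $\omega$. Let $T_n^+$ be the positive scalar operator in which this matrix is replaced by its norm.

Appending an element to $\sigma$ has norm $|H|^{1/2}$, and deleting a prescribed last element has norm $|H|^{-1/2}$. So for blocks of scale $Q$ the coefficients of both operators have norm at most
\[w=CQ^{-2d}x_n/x_{n+1}.\]
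By \eqref{eq:LY} and \eqref{eq:r}, both operators satisfy
\begin{equation}\label{eq:high}
x_n^{-1}\|T_nF\|_r\le\tfrac12x_{n+1}^{-1}\|F\|_r+O(\|F\|_*).
\end{equation}
Put $r_1=0.52$ and $r_2=0.6$. Lemma~\ref{lem:blocks}(3) gives $wQ^{1+r_2}\le CQ^{3\kappa/2-0.4}$, which is small. So for the exponents $r_1$ and $r_2$, the inequality \eqref{eq:high} holds without the factors $x_n^{-1}$ and $x_{n+1}^{-1}$.

Replace $\mu_{N,\sigma}$ by a fixed smooth probability density on $\cR$, iterate these inequalities backwards from $N$, and let $N\to\infty$. We obtain
\begin{equation}\label{eq:Z}
\|Z_n\|_r\lesssim x_n,\qquad\|Z_n\|_{r_2}\lesssim1 .
\end{equation}

\begin{lemma}\label{lem:osc}
Let $\delta=\Pi_n^{-\vep}$ and $F_n=|Z_n-\mathsf S_\delta Z_n|$, the modulus being taken for each $\sigma$ separately. Put $F_j=T_j^+F_{j+1}$ for $j<n$. Then $x_j^{-1}\|F_j\|_r\lesssim2^{j-n}$.
\end{lemma}
\begin{proof}
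Taking the modulus does not increase the Gagliardo norms. By \eqref{eq:moll} and \eqref{eq:Z}, we have $\|F_n\|_r\lesssim x_n$ and $\|F_n\|_{r_1}\lesssim\delta^{r_2-r_1}$.

Let $\mathsf S$ be the mollifier at scale $1/Q$, where $Q$ is the scale of the block being applied. Put $F_n'=F_n$ and $F_j'=T_j^+(F'_{j+1}-\mathsf SF'_{j+1})$. The first bound in \eqref{eq:LY}, with \eqref{eq:moll}, gives $\|F_j'\|_{r_1}\le\frac12\|F_{j+1}'\|_{r_1}$. Moreover
\[F_j=F_j'+\sum_{j<i\le n}T_j^+\cdots T_{i-1}^+\,\mathsf SF_i' .\]
The supremum of each component of $\mathsf SF_i'$ is $\lesssim$ the $L^1$ norm of that component of $F_i'$. A word $\omega$ contributes only on a set of area at most $C/q(\omega)$. So the $L^1$ norms of the components of the $i$th term are $\lesssim C^n$ times a conditional expectation of the $L^1$ norms of the components of $F_i'$. Conditional expectations are contractions in $L^2$. Hence
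\[\|F_j\|_*\lesssim C^n\delta^{r_2-r_1}\lesssim2^{-n}.\]
Now iterate \eqref{eq:high}.
\end{proof}

\subsection{A measure on the curve}
We first equidistribute the curve. Fix a large $Q$ and a set $\Gamma$ of bases of equal length, with $q\in[Q,2Q)$ and $|\Gamma|\ge Q^2/(C\log Q)$. Then $\tau=(4Q)^\beta/|\Gamma|<\frac12$. For $F\in H^r(\T^2)$ put
\[
\mathcal M_k(F)=|\Gamma|^{-k}\sum_{\ba\in\Gamma^k}\int F\circ M_\ba\,dm_\ba,\qquad \mathcal TF=|\Gamma|^{-1}\sum_{\ba\in\Gamma}F\circ M_\ba .
\]
Lemma~\ref{lem:trace} and a partition of unity give $\mathcal M_k(F)=\mathcal M_{k-1}(\mathcal TF)+O(\tau^k\|F\|_r)$. By Lemma~\ref{lem:LY}, $\mathcal T$ has norm at most $\frac12$ on functions of mean zero. Therefore
\begin{equation}\label{eq:equi}
\mathcal M_k(F)\to\int_{\T^2}F\qquad(k\to\infty).
\end{equation}

Let $k$ be large. A \emph{node of level $n$} is a triple $\mathbf n=(\ba_0,\lambda,\omega)$. Here $\ba_0\in\Gamma^k$, the word $\omega$ is a possible sequence of $n$ blocks with base $\ba$, and $\lambda\in\Z^2$ has $\lambda_2$ equal to the nearest integer to $q'(\ba_0)\varphi(\alpha_{\ba_0})$. Let $\nu(\mathbf n)\ge0$ be the first coordinate of
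\[
|\Gamma|^{-k}\int W(\omega)Z_n\big(A_\omega(M_{\ba_0}y-\lambda)\big)\,dm_{\ba_0\ba}(y),
\]
where $W(\omega)$ is the product of the coefficients of the blocks. The lines $M_{\ba_0}y-\lambda$ that occur here have slope at most $1$, so the cutoffs play no role. For each $\ba_0$, only $O(1)$ values of $\lambda$ contribute.

Let $\chi_0\le1$ be a bump function of $y_2$ supported in $[-\frac14,\frac14]$. Apply \eqref{eq:equi} to the periodization of the first coordinate of $\chi_0Z_0$. It shows that the nodes of level $0$ have total mass at least $c_1>0$, for all large $k$.

We have $\|W(\omega)\|\le C^n\Pi_n^{-2d}x_n^{-1}$ and $q(\ba_0\ba)\le(4Q)^kC^n\Pi_n$. Write $Z_n=\sum_{\ba'}U_{\ba'}$ and apply Lemma~\ref{lem:trace} to each term. This gives
\begin{equation}\label{eq:defect}
\sum_{\mathbf n\text{ of level }n}\Big|\nu(\mathbf n)-\sum_{\mathbf n'\text{ child of }\mathbf n}\nu(\mathbf n')\Big|\lesssim\tau^kC^n\Pi_n^{\beta-2d}\,\frac{\|Z_{n+1}\|_r}{x_{n+1}}\lesssim\tau^k2^{-n},
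\end{equation}
with constants independent of $k$. Fix $k$ so large that the sum of these errors is less than $c_1/2$. The total mass of the descendants of $\mathbf n$ at level $N$ then converges as $N\to\infty$. The limits $\nu_\infty(\mathbf n)$ define a nonzero measure on the infinite paths of the tree of nodes.

If $\nu(\mathbf n)>0$, a line of $\supp m_{\ba_0\ba}$ meets the closed cell of $\mathbf n$, pulled back to the original coordinates. So this cell is within $O(q(\ba_0\ba)^{-2})$ of the graph of $\varphi$. It follows that each path in the support of $\nu_\infty$ codes a point of the graph. It also follows that only $O(1)$ nodes with a given base have positive $\nu_\infty$-mass. A strictly convex or concave graph has only countably many non-generic points. By the invariance of $E^-$, all the other coded points lie in $E^-$.

It remains to bound $\nu_\infty$ from above. With $\delta$ and $F_n$ as in Lemma~\ref{lem:osc}, we have $|Z_n|\le C\delta^{-2}+F_n$. By \eqref{eq:prob}, a node of level $n$ satisfies
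\[\nu(\mathbf n)\le C^n\Pi_n^{-2d+2\vep}+e(\mathbf n),\]
where $e(\mathbf n)$ is defined like $\nu(\mathbf n)$, but from $F_n$ and the operators $T_j^+$. The argument for \eqref{eq:defect} applies equally to the functions $F_j$. With the trace theorem at level $0$ and Lemma~\ref{lem:osc}, it gives
\[
\sum_{\mathbf n\text{ of level }n}e(\mathbf n)\lesssim\|F_0\|_r+\sum_{j<n}2^{-j}x_{j+1}^{-1}\|F_{j+1}\|_r\lesssim n2^{-n}.
\]
Together with \eqref{eq:defect}, this shows that the nodes of level $n$ with $\nu_\infty(\mathbf n)>2C^n\Pi_n^{-2d+2\vep}$ have total mass $O(n2^{-n})$. So there is a set of paths of positive measure that avoid all such nodes beyond some fixed level.

Restrict $\nu_\infty$ to this set and project it to the $\alpha$-axis. The base intervals of level $n$ have disjoint interiors and length $\gtrsim C^{-n}\Pi_n^{-2}$. Each of them has mass $\lesssim C^n\Pi_n^{-2d+2\vep}$, and $\Pi_{n+1}/\Pi_n$ is bounded. Since $Q_1$ and $Q_2$ are large, every interval $I$ has mass $\lesssim|I|^{d-2\vep}$. By the mass distribution principle,
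\[\dim\{\alpha:(\alpha,\varphi(\alpha))\in E^-\}\ge d-2\vep .\]
Letting $\vep\to0$ and $d\to d_*$ completes the proof of Theorem~\ref{thm:curve}. \qed

\end{document}
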